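\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}

\begin{document}
\title[Minimal resolutions for nilpotent groups]
{Minimal resolutions for nilpotent groups and splittings of $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely generated nilpotent group $G$ is the quotient,
by a perfect normal subgroup, of a group whose deficiency is the largest
allowed by the homology of $G$.
More generally, if $G$ is infinite then all of Swan's invariants $\mu_n(G)$
are determined by its Betti numbers.
We use this to find all pairs of nilpotent groups which are the fundamental
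groups of the two sides of a locally flat 3-manifold in $S^4$.
Apart from $\{1,\Z\}$ and $\{\Z,\Z^2\}$, they are exactly the pairs of
homologically balanced groups with isomorphic abelianizations.
\end{abstract}

\keywords{balanced, deficiency, embedding, nilpotent, relation module}

\subjclass{20F18, 20J05, 57K40}

\maketitle

A finitely presentable group $G$ is {\it efficient\/} if it has a presentation
of deficiency $\beta_1(G;\Q)-d(H_2(G;\Z))$,
where $d$ denotes the minimal number of generators.
No presentation can have larger deficiency.
In particular, a group with a balanced presentation is
{\it homologically balanced\/}: $\beta_2(G;F)\leq\beta_1(G;F)$ for every field $F$.
Hillman has found strong restrictions on the nilpotent groups
with the latter property \cite{Hi22,Hi21,Hi26}.
His motivation was to understand which nilpotent groups can be
the fundamental groups of the two complementary regions
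of a closed 3-manifold in $S^4$.
Such groups must be homologically balanced \cite{Hi20}.
In the other direction, Lickorish \cite{Li04} and Quinn realized any two groups
which have balanced presentations and isomorphic abelianizations
(see \cite[Chapter 2]{Hi24}).
These results do not meet, because it is not known,
even for finite $p$-groups,
whether a homologically balanced nilpotent group has a balanced presentation.

Swan introduced the linear version of the question of efficiency \cite{Sw65}.
Let $\mu_n(G)$ be the least value of $f_n-f_{n-1}+\dots\pm f_0$
over all resolutions of $\Z$ by free $\Z G$-modules of finite ranks $f_i$.
He computed these invariants for finite groups,
and found finite metabelian groups with $H_2(G;\Z)=0$
and $\mu_2(G)$ arbitrarily large.
His method depends on $\Z G$ having Krull dimension 1.
For infinite nilpotent groups the general estimates for numbers of generators
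of modules \cite{St81} involve the Krull dimension,
which grows with the Hirsch length.

We shall show that there is in fact no error term.
If $G$ is an infinite, finitely generated nilpotent group then
\[
\mu_n(G)=\max_p\sum_{i=0}^n(-1)^{n-i}\beta_i(G;\F_p)
\]
for all $n\geq1$ (Theorem \ref{mu}).
It follows that every finitely generated nilpotent group is
efficient modulo a perfect normal subgroup (Theorem \ref{pres}).
This is enough for 4-dimensional topological surgery,
and leads to a complete solution of the realization problem.
Two finitely generated nilpotent groups are the groups of the complementary
regions of a locally flat 3-manifold in $S^4$ if and only if either they are
homologically balanced and have isomorphic abelianizations,
or they form one of the pairs $\{1,\Z\}$ and $\{\Z,\Z^2\}$
(Theorem \ref{embed}).
We do not prove that nilpotent groups are efficient.
We do show that a counterexample would have a relation gap,
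and would fail Wall's $D(2)$ property.

Notation and four lemmas are collected in \S1.
The main theorem is proved by induction over the quotients of $G$.
The inductive step is in \S2, where we use a central commutator
to lift generating sets of modules from a proper quotient.
The induction starts from quotients with centre of finite index,
which are treated in \S3.
In \S4 we combine these results, and in \S5 we apply them to embeddings.
In \S6 we give infinite nilpotent groups of arbitrarily large derived length
to which the embedding theorem applies, and note what remains open.

\section{preliminaries}

We write $\zeta G$, $G'$ and $h(G)$ for the centre, commutator subgroup
and Hirsch length of $G$, and $I_G$ for the augmentation ideal of $\Z G$.
Commutators are given by $[x,y]=xyx^{-1}y^{-1}$.
Modules are left modules, and homology has coefficients $\Z$
unless others are shown.
Let
\[
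\chi_n(G;p)=\sum_{i=0}^n(-1)^{n-i}\beta_i(G;\F_p)
\quad\text{and}\quad
\varepsilon_n(G)=\max_p\chi_n(G;p),
\]
where $p$ runs over the primes.
Tensoring a free resolution with $\F_p$ shows that $\mu_n(G)\geq\varepsilon_n(G)$.
By the Universal Coefficient Theorem,
\[
\varepsilon_2(G)=1-\beta_1(G;\Q)+d(H_2(G)),
\]
and $G$ is homologically balanced if and only if $\varepsilon_2(G)\leq1$.

Let $G$ be a finitely generated nilpotent group.
Then $\Z G$ is noetherian and its simple modules are finite,
by theorems of P. Hall \cite[Chapter 15]{Rob},
and $G$ has polynomial growth \cite{Wo68}.
If $N$ is a normal subgroup then each $H_i(N)$ and $H_i(N;\F_p)$ is annihilated
by a power of $I_G$.
(Apply the LHS spectral sequence repeatedly to the intersections of $N$
with a central series for $G$.)
If $G$ is infinite then it maps onto $\Z$,
and so is a semidirect product $K\rtimes\langle t\rangle$ with
$\langle t\rangle\cong\Z$.

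\begin{lemma}
\label{wang}
Let $G=K\rtimes\langle t\rangle$ be a finitely generated nilpotent group,
with $t$ of infinite order, and let $n\geq1$.
Then $\chi_n(G;p)$ is the dimension of the cokernel of $t-1$ on $H_n(K;\F_p)$.
If $\varepsilon_n(G)\leq0$ then $G$ is torsion-free, $h(G)\leq n$ and
$\mu_n(G)=\varepsilon_n(G)=0$.
\end{lemma}

\begin{proof}
The kernel and cokernel of $t-1$ on $H_i(K;\F_p)$ have the same dimension,
$c_i$ say.
The Wang sequence gives $\beta_i(G;\F_p)=c_i+c_{i-1}$, and so $\chi_n(G;p)=c_n$.

Suppose that $c_n=0$ for all $p$.
Since $t-1$ is nilpotent, $H_n(K;\F_p)=0$ for all $p$.
The pro-$p$ completion of a finitely generated nilpotent group $K$
has the same mod $p$ cohomology as $K$, contains the $p$-torsion subgroup of $K$,
and has cohomological dimension $h(K)$ if it is torsion-free.
In our case this pro-$p$ group has cohomological dimension $<n$,
and so is torsion-free, for every $p$.
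Hence $K$ is torsion-free and $h(K)<n$.
Thus $G$ is poly-$\Z$, and $\Z$ has a finite free $\Z G$-resolution
of length $h(G)\leq n$ and Euler characteristic 0.
\end{proof}

In particular, $\Z$ and $\Z^2$ are the only finitely generated nilpotent groups
with $\varepsilon_2\leq0$.

\begin{lemma}
\label{comm}
Let $Q$ be a finitely generated nilpotent group whose centre has infinite index.
Then some commutator $[x,y]$ in $Q$ is central and has infinite order.
\end{lemma}

\begin{proof}
Let $T$ be the torsion subgroup of $Q$, and let $S$ be a torsion-free
normal subgroup of finite index.
A finitely generated group with finite commutator subgroup has centre
of finite index, and so $Q/T$ is not abelian.
Hence there are $x,y\in Q$ such that the image of $y$ lies in the second centre
of $Q/T$ and $[x,y]\notin T$.
These conditions still hold if $y$ is replaced by a positive power,
so we may assume that $y\in S$.
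Then $z=[x,y]$ is a nontrivial element of $S$, and $[Q,z]\leq S\cap T=1$.
\end{proof}

The next lemma is a version of Nakayama's Lemma which provides
a central annihilator.

\begin{lemma}
\label{nak}
Let $Q$ be a finitely generated nilpotent group whose centre has finite index,
and let $H$ be a normal subgroup.
Let $W$ be a $\Z Q$-module which is finitely generated over $\Z H$
and such that $W=I_HW$.
Then $(1-b)W=0$ for some $b\in I_H$ which is central in $\Z Q$.
\end{lemma}

\begin{proof}
Let $J$ be the intersection of $\Z H$ with the centre of $\Z Q$,
and let $\mathfrak{m}=J\cap I_H$.
Since $H\cap\zeta Q$ has finite index in $H$,
the module $W$ is finitely generated over $J$.
By the commutative form of Nakayama's Lemma it suffices to show that
$W=\mathfrak{m}W$.

If not, let $V$ be a simple $\Z Q$-module quotient of $W/\mathfrak{m}W$.
Then $V$ is finite, of characteristic $p$ say,
and the image $\overline{Q}$ of $Q$ in $\mathrm{Aut}(V)$ has order prime to $p$,
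since a normal $p$-subgroup acts trivially on $V$.
As $V=I_HV$, the image of $H$ is a nontrivial normal subgroup of $\overline{Q}$.
Hence some $g\in H$ has nontrivial central image in $\overline{Q}$.
On replacing $g$ by a suitable power $g^{p^j}$ we may assume also
that its order modulo $\zeta Q$ is prime to $p$.

If $g_1\in Q$ has $p$-power order modulo $\zeta Q$ then $[g_1,g]$ is central,
since $Q/\zeta Q$ is finite and nilpotent.
The order of $[g_1,g]$ then divides two coprime integers, so $[g_1,g]=1$.
Therefore the number $c$ of conjugates of $g$ in $Q$ is prime to $p$.
The sum of these conjugates, minus $c$, belongs to $\mathfrak{m}$,
but acts on $V$ as $c(g-1)\neq0$.
This is a contradiction.
\end{proof}

\begin{lemma}
\label{poly}
Let $R=\Z[v]$ be a polynomial ring, and let $M$ be a finitely generated
$R$-module such that $M[1/v]$ is free of rank $r$ over $R[1/v]$.
Suppose that $k>r$ and $d(M/vM)\leq k$.
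Then there are $x_1,\dots,x_k\in M\oplus R$ such that
$(M\oplus R)/\langle x_1,\dots,x_k\rangle$ is cyclic
and is annihilated by a power of $v$.
\end{lemma}

\begin{proof}
Let $g$ be a column of $k$ elements of $M$ which generate $M/vM$,
and let $f$ be a column of $r$ elements of $M$ which give a basis for $M[1/v]$.
Then $g=\Theta f$ in $M[1/v]$, for some $k\times r$ matrix $\Theta$ over $R[1/v]$.
Since $M/\langle g\rangle$ is annihilated by an element of $1+vR$,
the matrix $\Theta$ has a left inverse over the Laurent series ring $\Z((v))$.
This ring is euclidean, with respect to the absolute value of the lowest
coefficient, and $k>r$.
Hence $\Theta$ consists of the first $r$ columns of a product of elementary
$k\times k$ matrices over $\Z((v))$.
Truncating the entries of these elementary matrices sufficiently far out,
we obtain $U\in SL(k,R[1/v])$ whose first $r$ columns form a matrix $\Theta'$
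such that $\Theta'-\Theta$ has entries in $vR$.

The entries of $g'=g+(\Theta'-\Theta)f$ generate both $M/vM$ and $M[1/v]$,
and so they generate $M$.
Multiply the last column of $U$ by a power of $v$ to get a column
$(\phi_i)$ with entries in $R$, and let $x_i=(g_i',\phi_i)$.
These elements generate $(M\oplus R)[1/v]$,
since $r+1$ columns of an invertible matrix form a matrix with a left inverse.
The quotient $(M\oplus R)/\langle x_1,\dots,x_k\rangle$ is generated by $(0,1)$.
\end{proof}

\section{central commutators}

Stafford showed that every left ideal in a Weyl algebra of characteristic 0
has two generators, however large the dimension \cite{St78}.
We shall find a similar effect in $\Z Q$ when $Q$ has a central commutator,
although our argument is different.
It starts from the following lemma, which is in the spirit of the
discrete uncertainty principle \cite{DS89}.

\begin{lemma}
\label{uncertain}
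Let $m,r\geq1$ and let $\nu=((m+1)^{2r})!$.
Let $x$ and $y$ be automorphisms of a vector space $V$ over a field $F$
such that $xy=\omega yx$, where $\omega\in F$ and $\omega^\nu\neq1$.
Let $f$ be a nonzero polynomial over $F$ of degree $\leq m$.
If $v_0,\dots,v_{r+1}\in V$ satisfy $v_0=v_{r+1}=0$ and
\[
f(x)v_i+f(y)v_{i-1}=0\quad\text{for}~1\leq i\leq r+1
\]
then $v_i=0$ for all $i$.
\end{lemma}

\begin{proof}
Let $\ell_x(v)=\dim_FF[x]v$, and define $\ell_y$ similarly.
Then $\ell_x$ is subadditive, and $\ell_x(yv)=\ell_x(v)$, since $F[x]y=yF[x]$.
Hence $\ell_x(f(y)v)\leq(m+1)\ell_x(v)$.
Moreover $\ell_x(v)\leq m+\ell_x(f(x)v)$, since $f\neq0$.
Thus the equations give
\[
\ell_x(v_i)+1\leq(m+1)(\ell_x(v_{i-1})+1),
\]
and so $\ell_x(v_i)<(m+1)^r$ for $i\leq r$.
Working from the other end, we find that $\ell_y(v_i)<(m+1)^r$ also.
The subspace $W=F[x]F[y]v_i$ is preserved by $x$ and $y$, and
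$\dim W\leq\ell_x(v_i)\ell_y(v_i)<(m+1)^{2r}$.
Taking determinants on $W$ gives $\omega^{\dim W}=1$.
Since $\omega^\nu\neq1$ we must have $W=0$.
\end{proof}

\begin{theorem}
\label{lift}
Let $Q$ be a finitely generated nilpotent group, let $z=[x,y]$ be a central
commutator of infinite order, and let $r\geq1$.
There is an integer $\nu>0$ such that $u=z^\nu-1$ has the following property.
If $M$ is a finitely generated $\Z Q$-module such that $d(M/uM)\leq r+1$,
and $M[1/u]$ is generated by $r$ elements over $\Z Q[1/u]$,
then $d(M)\leq r+1$.
\end{theorem}

\begin{proof}
Fix a word metric on $Q$, and an integer $\delta\geq0$ such that
the ball of radius $j$ has $O(j^\delta)$ elements.
Let $m=2\delta+4$, and let $\nu$ be as in Lemma \ref{uncertain}.
Let $J_0=\Z[z,z^{-1}]$, $J=J_0[1/u]$ and $\Gamma=\Z Q[1/u]$.
Choose $g_1,\dots,g_{r+1}\in M$ which generate $M/uM$ and
$e_1,\dots,e_r\in M$ which generate $M[1/u]$, and let $e_0=e_{r+1}=0$.
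We shall find generators for $M$ of the form
\[
g_i'=sg_i+\sum_{j=0}^m\lambda_j(x^je_i+y^je_{i-1}),\qquad1\leq i\leq r+1,
\]
with $s\in1+uJ_0$ and $\lambda_j\in uJ_0$.

We first treat the coefficients as central indeterminates
$S$ and $L=(L_0,\dots,L_m)$.
Let $\mathcal{C}$ be the quotient of the $\Gamma[S,L]$-module $M[1/u][S,L]$
by the $r+1$ elements $Sg_i+\sum_jL_j(x^je_i+y^je_{i-1})$.
It is graded by total degree in $S$ and $L$, and is generated by the $e_i$.
On a simple module central elements act as scalars from a field,
namely the centre of the endomorphism ring.
Thus Lemma \ref{uncertain} implies:

\smallskip
\noindent$(*)$ {\it If $V$ is a simple module over $\Gamma[S,L]$,
or over some $\Gamma[S,L,L_j^{-1}]$, on which $S$ acts as $0$
and some $L_j$ does not, then every homomorphism from $\mathcal{C}$ to $V$ is $0$.}
\smallskip

In particular, the finitely generated module $(\mathcal{C}/S\mathcal{C})[1/L_j]$
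has no simple quotient, and so is 0.
Therefore $\mathcal{C}/S\mathcal{C}$ is annihilated by a power of each $L_j$,
and is finitely generated over $\Gamma$.
By induction on the degree, $\mathcal{C}$ is finitely generated over $\Gamma[S]$.
Let $c_1,\dots,c_l$ be generators.

We claim that if $\mathfrak{p}$ is a prime ideal of $J$ then,
for any $\delta+2$ of the variables $L_j$,
there is a polynomial $P$ over $J$ in these variables which is nonzero
modulo $\mathfrak{p}$ and such that $P\mathcal{C}\subseteq\mathfrak{p}\mathcal{C}$.
Let $F$ be the field of fractions of $J/\mathfrak{p}$,
and let $U_j$ be the subspace of $F\otimes_J\mathcal{C}$ spanned by the elements
$gS^ac_i$, where $g\in Q$ has length $\leq j$ and $a\leq j$.
Then $\dim_FU_j=O(j^{\delta+1})$.
There is a constant $b$ such that all the elements $L_ic_{i'}$ lie in $U_b$,
and then $L_iU_j\subseteq U_{j+b}$ for all $i,j$, since $L_i$ is central.
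Thus $P\mapsto(Pc_1,\dots,Pc_l)$ maps the polynomials over $F$ of degree $\leq j$
in the chosen variables linearly into $(U_{bj})^l$.
The domain has dimension $\binom{j+\delta+2}{\delta+2}$,
so the kernel is nonzero for $j$ large.
The claim follows on clearing denominators.

Apply the claim to $\mathfrak{p}=0$ and the variables $L_1,\dots,L_{\delta+2}$,
to get a polynomial $P_0$.
Since $uJ_0$ is infinite we may choose
$\lambda_1,\dots,\lambda_{\delta+2}\in uJ_0$ at which $P_0$ takes
a nonzero value $\pi_0\in J$.
Let $\mathfrak{p}_1,\dots,\mathfrak{p}_q$ be the primes of $J$ which are minimal
over $\pi_0$. (There may be none.)
They have height 1, so each $J/\mathfrak{p}_i$ is an infinite domain
whose proper quotients are finite.
Apply the claim to $\mathfrak{p}_i$ and the variables $L_{\delta+3},\dots,L_m$,
to get a polynomial $P_i$.
The ideal $uJ_0\cap\bigcap_{j\neq i}\mathfrak{p}_j$ of $J_0$ has nonzero image
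in the infinite domain $J_0/(J_0\cap\mathfrak{p}_i)$, and so has infinite image.
Hence $P_i$ is nonzero modulo $\mathfrak{p}_i$ at some tuple with entries
in this ideal.
Let $(\lambda_{\delta+3},\dots,\lambda_m)$ be the sum of these $q$ tuples,
and let $\pi_i$ be the value of $P_i$ at this point.
Then $\pi_i\notin\mathfrak{p}_i$, so the rings $J/(\mathfrak{p}_i,\pi_i)$ are finite.
Since $u$ is a unit of $J$ there is a $w>0$ such that
$s=1-u^w$ lies in all of the ideals $(\mathfrak{p}_i,\pi_i)$.
Finally, let $\lambda_0=u$.

Suppose that $M/\langle g_1',\dots,g_{r+1}'\rangle$ has a simple quotient $V$.
Since $g_i'\equiv g_i$ modulo $uM$ we have $V=uV$, and so $u$ acts invertibly on $V$.
Hence $V$ is a quotient of $\mathcal{C}$, with $S$ and $L_j$ acting as
$s$ and $\lambda_j$.
The annihilator of $V$ in $J$ is a prime ideal.
It contains $\pi_0$, and hence contains some $\mathfrak{p}_i$.
It then contains $\pi_i$, and hence contains $s$.
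As $\lambda_0$ acts invertibly, this contradicts $(*)$.
Thus the $g_i'$ generate $M$.
\end{proof}

\section{quotients with centre of finite index}

Throughout this section $G=K\rtimes\langle t\rangle$ is a finitely generated
nilpotent group, $t$ has infinite order, $n\geq1$ and $\varepsilon_n(G)\geq1$.
We begin by fixing a resolution which involves no negative powers of $t$.

Let $\Z K[t]$ be the subring of $\Z G$ generated by $K$ and $t$.
Let $D_*$ be a resolution of $\Z$ by finitely generated free $\Z K$-modules.
Then $E_*=\Z K[t]\otimes_{\Z K}D_*$ is a free resolution of $\Z[t]$.
The summand $t\Z K\otimes_{\Z K}D_*$ is a $\Z K$-resolution of $t\Z$.
Hence multiplication by $t$ on $\Z[t]$ lifts to a chain map $T:E_*\to E_*$
whose matrices have entries in $t\Z K$.
Let $C_*$ be the mapping cone of $1-T$.
Thus $C_i=E_i\oplus E_{i-1}$, and
\[
\partial(\alpha,\beta)=(\partial\alpha+(1-T)\beta,-\partial\beta).
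\]
This is a free resolution of $\Z$ over $\Z K[t]$.
The same construction with Laurent polynomials shows that
$\Z G\otimes C_*$ is a free resolution of $\Z$ over $\Z G$.
Let $c_i$ be the rank of $C_i$, and let
\[
r=c_{n-1}+c_{n-3}+\dots,\qquad m=c_{n-2}+c_{n-4}+\dots,\qquad
k=r+\varepsilon_n(G).
\]
Note that $k>r$. Let
\[
M^+=\mathrm{Cok}(\partial:C_{n+1}\to C_n)\oplus\Z K[t]^m.
\]
If $N$ is a normal subgroup of $G$ contained in $K$ we let
$Q=G/N$ and $H=K/N$, and write $M_Q^+=\Z H[t]\otimes M^+$ and
$M_Q=\Z Q\otimes M^+$ for the modules obtained by change of rings.

\begin{lemma}
\label{local}
With this notation:
\begin{enumerate}
\item if $u\in I_Q$ is central in $\Z Q$ then $M_Q[1/u]$ is free of rank $r$;
\item if $w>0$, $t^w$ is central in $Q$ and $u=t^w-1$ then $M_Q^+[1/u]$
is free of rank $r$ over $\Z H[t][1/u]$;
\item the abelian group $M_G/I_GM_G$ is generated by $k$ elements.
\end{enumerate}
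\end{lemma}

\begin{proof}
The homology of $\Z Q\otimes C_*$ is $H_*(N)$, and $u$ acts nilpotently
on each $H_i(N)$.
Hence $\Z Q[1/u]\otimes C_*$ is acyclic, and so is split exact.
If $Z_i$ is its module of $i$-cycles then its $i$th term is $Z_i\oplus Z_{i-1}$,
and the cokernel of $\partial_{n+1}$ is $Z_{n-1}$.
Therefore $M_Q[1/u]\cong Z_{n-1}\oplus Z_{n-2}\oplus\dots\oplus Z_0$,
which is free of rank $r$.

Modulo $t$ the complex $\Z H[t]\otimes C_*$ is the cone of an identity map.
Hence it is acyclic modulo $t^w$, and so its homology is not changed by
inverting $t^w$.
Thus this homology is again $H_*(N)$, and (2) follows in the same way as (1).

The differential $\partial_n$ of $\F_p\otimes C_*$ has rank
$r-m-\chi_{n-1}(G;p)$.
The dimension of the cokernel of $\partial_{n+1}$ exceeds this by $\beta_n(G;\F_p)$.
Hence $\F_p\otimes(M_G/I_GM_G)$ has dimension $r+\chi_n(G;p)\leq k$,
for all $p$.
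\end{proof}

The last step in the next proof replaces $t$ by a central multiple of $t$.
This device is borrowed from Quillen's patching argument \cite{Qu76}.

\begin{theorem}
\label{base}
If $\zeta Q$ has finite index in $Q$ then $M_Q\oplus\Z Q$
is generated by $k+1$ elements.
\end{theorem}

\begin{proof}
Let $A=\Z H$, $\Lambda=A[t]$ and $P=M_Q^+\oplus\Lambda$.
The ring $R=\Z[t]$ is both a subring of $\Lambda$ and the quotient
$\Lambda/I_H\Lambda$.
Let $\overline{P}=P/I_HP=M^+_{G/K}\oplus R$.
Choose $w>0$ such that $t^w\in\zeta Q$, and let $u=t^w-1$.

We shall first find $y_1,\dots,y_{k+1}\in P$ such that the quotient
$W$ of $P$ by these elements satisfies
\begin{equation}
\label{three}
W~\text{is finitely generated over}~A,\quad W=tW\quad\text{and}\quad W=I_HW.
\end{equation}

By parts (2) and (3) of Lemma \ref{local}, we may apply Lemma \ref{poly}
to $M^+_{G/K}$, with $v=t-1$.
Hence there are $x_1,\dots,x_k\in\overline{P}$ such that
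$\overline{P}/\langle x_1,\dots,x_k\rangle$ is cyclic and is annihilated
by a power of $u$.
Lift these to a column $\tilde{x}$ of elements of $P$.
By Lemma \ref{local} again, there is a column $e$ of $r+1$ elements of $P$
which give a basis for $P[1/u]$.
Choose $a>0$ such that $u^aP\subseteq\langle e\rangle$ and
$u^a\overline{P}\subseteq\langle x\rangle$.
Then $u^a\tilde{x}=\Xi e$ for some matrix $\Xi$ over $\Lambda$.
Let $B$ be the image of $\Xi$ over $R$.
The image of $e$ is a basis for $\overline{P}[1/u]$,
and the $x_i$ generate this module.
Hence there are a matrix $B'$ over $R$ and an integer $c\geq0$ such that
$B'B=u^c\cdot1_{r+1}$.

We now choose monic polynomials $\eta_1,\dots,\eta_k\in R$ in turn,
each of degree $>1+\deg B'+\deg\Xi$, such that
$\theta_i=t+u^a\eta_i$ satisfies
\[
\theta_i\equiv1\pmod{t\theta_1\cdots\theta_{i-1}}.
\]
This is possible, since the modulus is monic and is comaximal with $u^a$.
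The polynomials $u^a,\theta_1,\dots,\theta_k$ are then pairwise comaximal,
and $\eta_i(0)=\pm1$.
Let $y_1,\dots,y_k$ be the entries of the column
\[
y=t\tilde{x}+\mathrm{diag}(\eta_i)Be.
\]

Let $\eta=\eta_1\cdots\eta_k$. Then
\[
B'\mathrm{diag}(\eta/\eta_i)u^ay=
\big(u^{a+c}\eta\cdot1_{r+1}+B'\mathrm{diag}(\eta/\eta_i)t\Xi\big)e.
\]
The second summand in the bracket has degree $<\deg\eta$, and $u^{a+c}\eta$ is monic.
Hence the image of $\langle e\rangle$ in $P/\langle y\rangle$
is finitely generated over $A$.
So is $P/\langle e\rangle$, as it is annihilated by the monic polynomial $u^a$.
Thus $P/\langle y\rangle$ is finitely generated over $A$.
Modulo $t$ we have $u\equiv-1$ and $\eta\equiv\pm1$,
so the same equation shows that $\langle e\rangle\subseteq\langle y\rangle+tP$.
Since $u^aP\subseteq\langle e\rangle$ it follows that $P=\langle y\rangle+tP$.

The image of $y_i$ in $\overline{P}$ is $\theta_ix_i$.
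The $R$-module $\overline{P}/\langle\theta_1x_1,\dots,\theta_kx_k\rangle$
is annihilated by $u^a\theta_1\cdots\theta_k$.
Modulo $u^a$ it is the cyclic module $\overline{P}/\langle x\rangle$,
and modulo $\theta_i$ it is generated by $x_i$.
Hence it is cyclic, by the Chinese Remainder Theorem.
Let $y_{k+1}\in P$ represent a generator.
Then all the conditions in (\ref{three}) hold.

The central element $t^w$ acts surjectively on the noetherian $A$-module $W$,
and so acts bijectively.
Thus $W$ is a $\Z Q$-module.
By Lemma \ref{nak}, there is a $b\in I_H$ which is central in $\Z Q$
and such that $(1-b)W=0$.
The homology of $A\otimes_{\Z K}D_*$ is $H_*(N)$, so this complex becomes
contractible when $b$ is inverted.
Clearing denominators in a contraction, we find $j>0$ and $A$-linear maps
$\sigma_i:A\otimes D_i\to A\otimes D_{i+1}$, for $i=n-1$ and $n$, such that
\[
\partial\sigma_n+\sigma_{n-1}\partial=b^j\quad\text{on}~A\otimes D_n.
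\]
Let $\lambda=1-b^j$. Then $\lambda W=0$.

Since $\lambda$ is central there is a ring homomorphism $\psi:\Lambda\to\Z Q$
which is the identity on $A$ and sends $t$ to $\lambda t$.
The module $\Z Q\otimes_\psi W$ is annihilated by $\lambda$,
because $\lambda\in A$.
It is spanned by the elements $\xi\otimes t\xi'=\lambda(\xi t\otimes\xi')$,
with $\xi\in\Z Q$ and $\xi'\in W$, because $W=tW$.
Hence it is 0, and so $\Z Q\otimes_\psi P$ is generated by $k+1$ elements.

It remains to identify this module.
The complex $\Z Q\otimes_\psi C_*$ is the cone of
$1-\lambda T=1-T+b^jT$ on $\Z Q\otimes D_*$.
The automorphism $(\alpha,\beta)\mapsto(\alpha+\sigma_{n-1}T\beta,\beta)$
of its term in degree $n$ carries the boundary
$(\partial\alpha'+(1-\lambda T)\beta',-\partial\beta')$ to
\[
(\partial(\alpha'+\sigma_nT\beta')+(1-T)\beta',-\partial\beta').
\]
Thus it maps the $n$-boundaries of the cone of $1-\lambda T$ onto those of
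the cone of $1-T$.
Therefore $\Z Q\otimes_\psi P\cong M_Q\oplus\Z Q$.
\end{proof}

\section{minimal resolutions and presentations}

We may now prove our main algebraic result.

\begin{theorem}
\label{mu}
Let $G$ be an infinite, finitely generated nilpotent group.
Then $\mu_n(G)=\varepsilon_n(G)$ for all $n\geq1$.
\end{theorem}

\begin{proof}
By Lemma \ref{wang} we may assume that $\varepsilon_n(G)\geq1$,
and use the notation of \S3.
We claim that $M_Q\oplus\Z Q$ is generated by $k+1$ elements,
for every quotient $Q=G/N$ with $N\leq K$.
We induct on $h(Q)$.
If $\zeta Q$ has finite index then Theorem \ref{base} applies.
Otherwise $Q$ has a central commutator $z$ of infinite order, by Lemma \ref{comm}.
Let $u=z^\nu-1$ be given by Theorem \ref{lift}, with $k$ in place of $r$.
Since $z\in K/N$ and $h(Q/\langle z^\nu\rangle)<h(Q)$,
the module $M_Q\oplus\Z Q$ is generated by $k+1$ elements modulo $u$,
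by the inductive hypothesis.
When $u$ is inverted it becomes free of rank $r+1\leq k$, by Lemma \ref{local}.
The claim now follows from Theorem \ref{lift}.

Take $Q=G$.
Add a free summand of rank $m+1$, mapping to 0,
to the term of degree $n-1$ in the resolution $\Z G\otimes C_*$.
The kernel in degree $n-1$ is then isomorphic to $M_G\oplus\Z G$.
Hence we may continue the resolution with a free module of rank $k+1$
in degree $n$, and with finitely generated free modules thereafter.
The alternating sum of the ranks in degrees $\leq n$ is
\[
(k+1)-(m+1)-(r-m)=k-r=\varepsilon_n(G).\qedhere
\]
\end{proof}

For finite groups we shall use the case $n=2$ of Swan's calculation.

\begin{thm}
\cite[Theorem 5.1]{Sw65}
If $G$ is a nontrivial finite group then $\mu_2(G)$ is the least integer
which is greater than or equal to
\[
(\dim H^2(G;V)-\dim H^1(G;V)+\dim H^0(G;V))/\dim V
\]
for every prime $p$ dividing $|G|$ and every simple $\F_pG$-module $V$.
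\qed
\end{thm}

If $G$ is nilpotent then a nontrivial simple $\F_pG$-module has no nonzero vector
fixed by the normal $p$-complement, and so has no cohomology.
Thus $\mu_2(G)=\varepsilon_2(G)$ for finite nilpotent groups also.

\begin{theorem}
\label{pres}
Let $G$ be a finitely generated nilpotent group.
Then $G\cong\widetilde{G}/P$, where $P$ is a perfect normal subgroup
of a group $\widetilde{G}$ with a finite presentation of deficiency
$\beta_1(G;\Q)-d(H_2(G))$.
In particular, $G$ is homologically balanced if and only if it is the quotient
of a group with a balanced presentation by a perfect normal subgroup.
\end{theorem}

\begin{proof}
Let $\varepsilon=\varepsilon_2(G)$.
There is an exact sequence
\[
\Z G^{f_2}\to\Z G^{f_1}\to\Z G^{f_0}\to\Z\to0
\]
with $f_2-f_1+f_0=\varepsilon$.
Let $Z$ be the image of the first map.
Write $G=F/R$, where $F$ is free of finite rank $g$.
The relation module $R/R'$ is the kernel of the first map in an exact sequence
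$\Z G^g\to\Z G\to\Z\to0$, and so
\[
R/R'\oplus\Z G^{f_1+1}\cong Z\oplus\Z G^{f_0+g},
\]
by Schanuel's Lemma.
Adjoin $f_1+1$ free generators to $F$, mapping trivially to $G$.
This gives $G=F_1/R_1$, where $F_1$ has rank $g_1=g+f_1+1$ and
$R_1/R_1'\cong R/R'\oplus\Z G^{f_1+1}$.
This module is generated by $f_2+f_0+g=g_1+\varepsilon-1$ elements.
Let $S$ be the normal closure in $F_1$ of representatives in $R_1$
for these elements.
Then $\widetilde{G}=F_1/S$ has a presentation of deficiency $1-\varepsilon$,
and $P=R_1/S$ is perfect, since $R_1=SR_1'$.

If $G$ is homologically balanced then $1-\varepsilon\geq0$,
and we may add a trivial relator if necessary.
Conversely, an epimorphism with perfect kernel induces an isomorphism on $H_1$
and an epimorphism on $H_2$, by the five-term exact sequence,
and so it preserves homological balance.
\end{proof}

The last sentence shows also that the deficiency in the theorem is best possible.

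A presentation $F/R$ of $G$ has a {\it relation gap\/} if $R$ needs more normal
generators than $R/R'$ needs generators as a $\Z G$-module.
The group $G$ has the {\it $D(2)$ property\/} if every finite complex with
fundamental group $G$ whose equivariant chain complex is homotopy equivalent to a
complex of projective modules of length 2 is itself homotopy equivalent
to a finite 2-complex.

\begin{cor}
\label{d2}
If a finitely generated nilpotent group $G$ is not efficient then
it has a presentation with a relation gap, and it does not have the $D(2)$ property.
\end{cor}

\begin{proof}
The presentation $F_1/R_1$ above has a relation gap.
The subgroup $P$ is finitely normally generated,
since $G$ is finitely presentable.
Applying the plus construction with respect to $P$ to the presentation
2-complex for $\widetilde{G}$ gives a finite complex with fundamental group $G$,
and does not change the homotopy type of the chain complex over $\Z G$.
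This complex has Euler characteristic $\varepsilon_2(G)$,
but no finite 2-complex with fundamental group $G$ does.
\end{proof}

\section{embeddings in $S^4$}

A closed connected 3-manifold $\Sigma$ which is embedded locally flatly in $S^4$
separates it into two compact 4-manifolds with common boundary $\Sigma$,
the complementary regions.
We shall need two results from 4-dimensional topology.

\begin{thm}
\cite{Li04}
If two groups have balanced presentations and isomorphic abelianizations then
they are the fundamental groups of the complementary regions of a smooth
embedding of a closed connected $3$-manifold in $S^4$.
\qed
\end{thm}

The second is a special case of the sphere embedding theorem of Freedman and Quinn
\cite{FQ}, in the form proved by Powell, Ray and Teichner.
(Solvable groups are good, in the sense of \cite{FQ}.)
Here $\lambda$ is the equivariant intersection form.

\begin{thm}
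\cite[Theorem B]{PRT}
Let $X$ be a connected spin $4$-manifold with solvable fundamental group.
Let $a_1,\dots,a_q$ be disjoint embedded $2$-spheres with trivial normal bundles,
and suppose that there are $b_1,\dots,b_q\in\pi_2(X)$ with
$\lambda(a_i,b_j)=\delta_{ij}$.
Then the $a_i$ are homotopic to disjoint locally flat spheres which have
a geometrically dual collection of immersed spheres.
\qed
\end{thm}

The next lemma is a form of the 4-dimensional plus construction
\cite[Chapter 11]{FQ}.
Adem and Hambleton have used topological surgery in a similar way to bypass
the $D(2)$ problem for closed 4-manifolds \cite{AH}.
We give the argument, since we must keep track of the boundary.

\begin{lemma}
\label{plus}
Let $X$ be a compact connected smooth spin $4$-manifold whose boundary is
connected or empty, and let $\phi:\pi_1(X)\to G$ be an epimorphism with perfect
kernel onto a nilpotent group.
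Then there is a compact connected orientable topological $4$-manifold $X^+$
such that $\partial X^+=\partial X$, $\chi(X^+)=\chi(X)$ and $\pi_1(X^+)\cong G$,
and such that the inclusion of the boundary induces the composite of
$\pi_1(\partial X)\to\pi_1(X)$ with $\phi$.
\end{lemma}

\begin{proof}
The kernel of $\phi$ is normally generated by the classes of finitely many
disjoint circles $\gamma_1,\dots,\gamma_q$ in the interior of $X$.
Let $X_0$ be the exterior of these circles.
Surgery on them, with framings compatible with the spin structure,
gives a spin manifold $X_1=X_0\cup q(D^2\times S^2)$ with $\pi_1(X_1)\cong G$
and $\chi(X_1)=\chi(X)+2q$.
Let $a_i$ be the sphere $\{0\}\times S^2$ in the $i$th copy of $D^2\times S^2$.

The preimage of $X_0$ in the universal cover of $X_1$ has fundamental group
$\mathrm{Ker}(\phi)$, and so has trivial first homology.
Hence a lift of the $i$th disc $D^2\times\{*\}$ may be completed to a 2-cycle
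by a chain in this preimage.
The resulting classes $b_i\in\pi_2(X_1)$ satisfy $\lambda(a_i,b_j)=\delta_{ij}$,
for suitable lifts and orientations.
Thus we may replace the $a_i$ by homotopic disjoint locally flat spheres
with geometric duals.
These have trivial normal bundles, since $\lambda(a_i,a_i)=0$.
The dual spheres show that their meridians are null-homotopic in their complement.
Hence surgery on them does not change the fundamental group.
It reduces the Euler characteristic by $2q$,
and the result is the required manifold $X^+$.
\end{proof}

The necessity of the conditions in the next theorem is essentially due to
Hillman \cite{Hi20}.

\begin{theorem}
\label{embed}
Let $G_1$ and $G_2$ be finitely generated nilpotent groups.
There is a locally flat embedding of a closed connected $3$-manifold in $S^4$
whose complementary regions have fundamental groups $G_1$ and $G_2$
if and only if either
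\begin{enumerate}
\item $G_1$ and $G_2$ are homologically balanced and $G_1/G_1'\cong G_2/G_2'$; or
\item $\{G_1,G_2\}$ is $\{1,\Z\}$ or $\{\Z,\Z^2\}$, up to isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that there is such an embedding, with regions $X_1$ and $X_2$,
and let $b_i=\beta_1(G_i;\Q)$.
We may assume that $b_1\geq b_2$.
Alexander duality gives $H_1(X_1)\cong H^2(X_2)$,
so the abelianizations of $G_1$ and $G_2$ have isomorphic torsion subgroups.
It gives also $H_2(X_1)\cong\Z^{b_2}$ and $H_2(X_2)\cong\Z^{b_1}$.
Hence $d(H_2(G_1))\leq b_2$ and $d(H_2(G_2))\leq b_1$, by Hopf's Theorem.
If $b_1=b_2$ then (1) holds.
If $b_1>b_2$ then $\varepsilon_2(G_1)\leq0$, so $G_1\cong\Z$ or $\Z^2$,
by Lemma \ref{wang}.
Then $b_2=b_1-1$ and $G_2/G_2'\cong\Z^{b_2}$.
A nilpotent group with cyclic abelianization is cyclic, and so (2) holds.

The pairs in (2) are realized by the boundaries of tubular neighbourhoods
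of a circle and of an unknotted torus.

Suppose now that (1) holds.
By Theorem \ref{pres}, there are groups $\widetilde{G}_i$ with balanced
presentations and epimorphisms $\phi_i:\widetilde{G}_i\to G_i$ with perfect kernels.
These induce isomorphisms on abelianization.
Hence $S^4=X_1\cup_\Sigma X_2$, where the $X_i$ are smooth and
$\pi_1(X_i)\cong\widetilde{G}_i$, by Lickorish's theorem.
The $X_i$ are spin, as they lie in $S^4$.
Apply Lemma \ref{plus} to each of them, and let $Y=X_1^+\cup_\Sigma X_2^+$.
Then $\chi(Y)=2$.
By Van Kampen's Theorem, $\pi_1(Y)$ is the pushout of
$G_1\leftarrow\pi_1(\Sigma)\to G_2$.
This is a quotient of the pushout of
$\widetilde{G}_1\leftarrow\pi_1(\Sigma)\to\widetilde{G}_2$,
which is $\pi_1(S^4)=1$.
Thus $Y$ is a homotopy 4-sphere, and so is homeomorphic to $S^4$,
by Freedman's theorem \cite{FQ}.
The hypersurface $\Sigma$ is bicollared in $Y$,
and its complementary regions have fundamental groups $G_1$ and $G_2$.
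\end{proof}

In particular, a finitely generated nilpotent group is the group of both sides of
some hypersurface in $S^4$ if and only if it is homologically balanced.
We have also a bound for the minimal Euler characteristic of a closed 4-manifold
with given nilpotent group. (The finite case is in \cite{AH}.)

\begin{cor}
Every finitely generated nilpotent group $G$ is the fundamental group of
a closed orientable topological $4$-manifold with Euler characteristic
$2(1-\beta_1(G;\Q)+d(H_2(G)))$.
\end{cor}

\begin{proof}
Apply Lemma \ref{plus} to the boundary of a 5-dimensional spin thickening
of the 2-complex of the presentation for $\widetilde{G}$ in Theorem \ref{pres}.
\end{proof}

\section{examples and questions}

Theorem \ref{embed} applies to groups for which we have no good presentation
in hand, and we shall illustrate this with a family of infinite groups.
Their torsion subgroups are finite $p$-groups with three generators and
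trivial multiplicator, of the kind studied by Andozhskii \cite{An75}.

\begin{theorem}
\label{example}
There are infinite nilpotent groups of arbitrarily large derived length
which are the fundamental groups of both complementary regions
of a locally flat $3$-manifold in $S^4$.
\end{theorem}

\begin{proof}
Let $n\geq2$ and let $p>n+4$ be prime.
Let $V=\mathfrak{sl}(2,\Z_p)$, with its standard basis $e,h,f$,
and let $\phi(v)$ be the coefficient of $f$ in $v$.
The alternating product
\[
v*w=p[v,w]+p^n(\phi(v)w-\phi(w)v)
\]
is invariant under the automorphism $\theta$ of $V$ given by conjugation by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
We have $h*e=2pe$, $e*f=ph-p^ne$ and $f*h=2pf+p^nh$. Hence $V*V=pV$ and
\[
(h*e)*f+(e*f)*h+(f*h)*e=4p^{n+1}e.
\]
The ideal of $(V,*)$ generated by this element lies between
$p^{n+3}V$ and $p^{n+1}V$.
The quotient is a finite Lie ring $L$ of class $\leq n+3$.
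Its $j$th derived subring is $p^{2^j-1}L$, which is nonzero if $2^j\leq n+1$.

The three products above give a presentation $L=\mathcal{F}/\mathcal{R}$
as a Lie $\Z_p$-algebra with three generators and three relations.
Thus $\mathcal{R}/[\mathcal{F},\mathcal{R}]$ has three generators,
and it maps onto a submodule of finite index in $\mathcal{F}/\mathcal{F}'\cong\Z_p^3$.
Hence $\mathcal{R}\cap\mathcal{F}'=[\mathcal{F},\mathcal{R}]$,
and so $L$ has no proper stem extension.
Let $K$ be the $p$-group associated to $L$ by the Lazard correspondence
\cite{Kh98}.
A Schur cover of $K$ has class $<p$, and so corresponds to a stem extension of $L$.
Therefore $H_2(K)=0$.

The automorphism $\theta$ acts on $K$, and acts on
$K/K'\cong\mathfrak{sl}(2,\F_p)$ as a single unipotent Jordan block.
Hence $G=K\rtimes_\theta\Z$ is nilpotent.
Since $H_2(K)=0$ and $K/K'$ has exponent $p$, there is an equivariant isomorphism
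$H_2(K;\F_p)\cong K/K'$.
Thus $\chi_2(G;p)=1$, and $\chi_2(G;q)=0$ for all primes $q\neq p$,
by Lemma \ref{wang}.
Hence $G$ is homologically balanced, and Theorem \ref{embed} applies.
The derived length of $K$ is that of $L$, which tends to infinity with $n$.
\end{proof}

We should note that Theorem \ref{embed} does not realize the group
of Hirsch length 6 in \cite[\S5]{Hi22}, as the prime 2 is exceptional for that group.
It is $K\rtimes\langle t\rangle$, where $K$ is a central extension of $\Z^4$ by $\Z$
whose class $\eta$ is a unimodular alternating form.
The Gysin sequence shows that $H^2(K;\F_2)$ is the 5-dimensional space
$H^2(\Z^4;\F_2)/\langle\eta\rangle$.
Since $t$ is unipotent, $t^4$ acts trivially on $\F_2^4$, and hence on this space.
Thus $t$ has at least two Jordan blocks there,
and $\chi_2(G;2)\geq2$, by Lemma \ref{wang}.

Two questions are left open.
The first is whether we may always take $P=1$ in Theorem \ref{pres}.
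Presentations with a relation gap are now known to exist \cite{BBMN},
but we know of none for a nilpotent group.
We do not know whether the groups in Theorem \ref{example} have balanced
presentations.
The second is whether the embeddings in Theorem \ref{embed} can be chosen
to be smooth.
By Lickorish's theorem, this would follow from a positive answer to the first question.

\end{document}
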